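# Uniqueness of electric-magnetic spacetimes with massive particle surfaces, without the constant lapse assumption

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a uniqueness theorem for four-dimensional, static, asymptotically flat Einstein-Maxwell spacetimes whose inner boundary is a massive particle surface. The electric and magnetic fields are taken normal to the surface and no stronger there than the gravitational acceleration. For a particle that feels no electric force, we show that the lapse is necessarily constant on the surface, whatever the particle's energy. The spacetime is then Reissner-Nordström. In vacuum, every spacetime bounded by a connected non-extremal massive particle surface is therefore Schwarzschild, a statement whose Newtonian analogue is false. No foliation by the lapse is assumed, and extremal charge is allowed. The main tools are monotonicity formulae for two drift Laplacians and two Poincaré inequalities on the boundary.

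## I. INTRODUCTION

The images obtained by the Event Horizon Telescope [1] have renewed interest in the regions where light and matter orbit a compact object. Photon spheres and photon surfaces [2] describe such regions geometrically. Like horizons, they can be used to classify static spacetimes.

Uniqueness for photon spheres was proved in vacuum in Ref. [3] and in Einstein-Maxwell theory in Refs. [4,5]. It was extended to equipotential photon surfaces in Refs. [6,7]. These theorems assume that the lapse is constant on each time slice of the surface. Yoshino [8] conjectured, on perturbative grounds, that the assumption is unnecessary in vacuum.

Kobialko, Bogush and Gal'tsov [9] introduced *massive particle surfaces*, which trap particles of given mass, charge and energy. They proved uniqueness in vacuum for *massive particle spheres*, on which the lapse is constant by definition [10]. Rogatko [11] extended this to the electric-magnetic solution

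$$ds^2=-N^2dt^2+N^{-2}dr^2+r^2d\Omega^2,\qquad N^2=1-\frac{2M}{r}+\frac{Q_F^2+Q_B^2}{r^2}.\tag{1}$$

Both works also assume that the lapse regularly foliates the exterior. Here we remove the foliation assumption for all particles. Our main result removes the constant lapse assumption for particles that feel no electric force: neutral particles in any electric-magnetic field, and charged particles in a magnetic field.

For massive particles this is delicate. Take the Newtonian potential $\Phi=-M/r+d\cos\theta/r^2$ with $0<2|d|<MR$. A particle of specific energy $-M/2R$ satisfies $v^2=R\,\partial_r\Phi$ at every point of the sphere $r=R$. That sphere is thus a massive particle surface in a non-spherical field. A proof valid at all energies must detect the relativistic correction that destroys this example.

Our monotone quantities are those of Munteanu and Wang [12], Agostiniani, Mazzieri and Oronzio [13] and Miao [14]. Drift Laplacians were used in this setting in Refs. [15,16], and our drift is modelled on the conformal factors of Ref. [17]. The new step is to combine these tools with spectral estimates on the boundary.

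Sec. II describes the static spacetime. Sec. III derives the geometry of the surface and the integral inequalities. Sec. IV contains the uniqueness proof and the theorem, and Sec. V concludes.

## II. STATIC SPACETIME

### A. Equations of motion

The spacetime is $\mathbb R\times M^3$ with metric $-N^2dt^2+g$ and $N>0$. The manifold $M^3$ is connected and simply connected, and consists of a compact set and one asymptotically flat end. Its boundary $\Sigma$ is connected, and hence a sphere. All fields are smooth up to $\Sigma$. The static Maxwell field has potentials $\psi_a$, $a=F,B$, and

$$N\Delta N=\sum_a|\nabla\psi_a|^2,\qquad \operatorname{div}\frac{\nabla\psi_a}{N}=0,\qquad N\,\mathrm{Ric}=\nabla^2N+\frac1N\sum_a\big(|\nabla\psi_a|^2g-2\,d\psi_a^2\big).\tag{2}$$

As in Ref. [5], asymptotic flatness means

$$g=(1+2M/r)\,\delta+O_2(r^{-2}),\quad N=1-M/r+O_2(r^{-2}),\quad \psi_a=Q_a/r+O_2(r^{-2}).$$

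The unit normal $\nu$ of $\Sigma$ points into $M^3$. Unlabelled integrals and the norm $\|\cdot\|$ of $L^2$ refer to $\Sigma$.

### B. Electric and magnetic potentials

As in Ref. [11], we take the fields normal to the boundary:

**(N)** $\psi_F$ and $\psi_B$ are constant on $\Sigma$.

The maximum principle then shows that $(\psi_F,\psi_B)$ is a constant unit vector times a single function $\psi\ge0$. Equations (2) hold with the one potential $\psi$. Put $E=\nabla\psi/N$, and on $\Sigma$ put

$$\psi_0=\psi|_\Sigma,\qquad F=\nu(N)/N,\qquad \sigma=\nu(\psi)/N\le0 .$$

Our second assumption is quasi-local sub-extremality:

**(S)** $|\sigma|\le|F|$ on $\Sigma$.

For the metric (1), (S) is equivalent to $Q_F^2+Q_B^2\le M^2$. In vacuum both assumptions are empty.

**Lemma 1.** *If $F\ge0$ on $\Sigma$, then $N+\psi\le1$ on $M^3$. If $F\le0$ on $\Sigma$, then $N-\psi\ge1$ on $M^3$.*

*Proof.* The functions $v=N\pm\psi$ satisfy $\Delta v=\pm E\cdot\nabla v$ and tend to $1$. By (S), $\nu(v)$ vanishes or has the sign of $F$. Apply the maximum principle and Hopf's lemma. ∎

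## III. GEOMETRY OF THE MASSIVE PARTICLE SURFACE

### A. Definition

Consider a particle of mass $m_p>0$, electric charge $q$ and energy $\mathcal E$. The hypersurface $\mathbb R\times\Sigma$ is a *massive particle surface* if every worldline with these parameters that is tangent to it stays in it [9]. Put $\mathcal E_k=\mathcal E-q\psi_F$. The surface is *non-extremal* if $\mathcal E_k\neq0$ and

$$y:=1-m_p^2N^2/\mathcal E_k^2>0\quad\text{on }\Sigma .$$

This says that the particle can move at every point of $\Sigma$. We always assume it.

The spatial momentum $v$ has $|v|^2=\mathcal E_k^2y/N^2$. For every tangent $v$ of this length, the normal component of the equation of motion reads

$$\mathrm{II}(v,v)=\frac{\mathcal E_k^2F+q\,\mathcal E_k\,\nu(\psi_F)}{N^2}\pm\frac qN\,\nu\cdot(v\times\nabla\psi_B),$$

where $\mathrm{II}=\nabla\nu$ and the sign depends on the orientation. The part odd in $v$ shows that $\psi_B$ is automatically constant on $\Sigma$ when $q\ne0$. The even part shows that $\Sigma$ is umbilic, with principal curvature $\kappa$, and

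$$\kappa y=F+\beta N\sigma .\tag{3}$$

Here $\beta$ is a constant, and $\beta=0$ if $q\psi_F\equiv0$.

### B. Mean and scalar curvature

Put $\varphi=\ln N$ on $\Sigma$, and let $K$ be the Gauss curvature. The Codazzi and Gauss equations, together with (2), give

$$d(NF)=\kappa\,dN-N\,d\kappa,\tag{4}$$

$$K=K_0+\frac{\Delta_\Sigma N}{N},\qquad K_0:=\kappa^2+2\kappa F+\sigma^2 .\tag{5}$$

By the Gauss-Bonnet theorem,

$$4\pi=\int K_0+\Gamma,\qquad \Gamma:=\int|\nabla_\Sigma\varphi|^2 .\tag{6}$$

If $\beta=0$, then (3) and (4) integrate to

$$\kappa=\mathrm{const}\cdot(1+y)^{-3/2}.\tag{7}$$

Thus the mean curvature varies whenever the lapse does.

### C. Auxiliary formulae

Fix a sign for which $1+N\pm\psi>0$ on $M^3$, and define

$$X=\pm E-2\nabla\ln(1+N\pm\psi).$$

Since $R=2|E|^2$, $\operatorname{div}E=0$ and $\Delta(N\pm\psi)=\pm E\cdot\nabla(N\pm\psi)$, we have

$$R+4\operatorname{div}X-2|X|^2=0.\tag{8}$$

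Let $u$ solve $\Delta u=X\cdot\nabla u$ with $u|_\Sigma=1$ and $u\to0$ at infinity. It exists by exhaustion, using the barriers in the proof below. On $\Sigma$ put

$$p=|\nabla u|>0,\qquad H=\kappa-X\cdot\nu,\qquad e=p-H,\qquad \mathcal W=\int H^2-4\pi .$$

**Lemma 2.** *One has*

$$\int Hp\ge4\pi,\qquad \|e\|^2\le\mathcal W,\qquad -\mathcal W\le\int He\le-\|e\|^2 .\tag{9}$$

*Proof.* Let $\xi=-\ln u$ and $P=|\nabla\xi|$, so that $\Delta\xi=P^2+X\cdot\nabla\xi$. Regular level sets $\Sigma_\xi$ are connected. Indeed, each component separates $M^3$, and by the maximum principle neither one component nor two can bound a compact region.

On $\Sigma_\xi$ let $\nu=\nabla\xi/P$, let $2\kappa$ be the mean curvature, and put

$$H=\kappa-X_\nu,\qquad I=\int_{\Sigma_\xi}P^2,\qquad J=2\int_{\Sigma_\xi}HP .$$

Under the flow of $\nu/P$ the area element grows at rate $2\kappa/P$, and

$$\dot P=P+X_\nu-2\kappa,\qquad 2\dot\kappa=-\Delta_{\Sigma_\xi}P^{-1}-\big(|\mathrm{II}|^2+\mathrm{Ric}(\nu,\nu)\big)/P,$$

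$$P\dot X_\nu=\operatorname{div}X-\operatorname{div}_{\Sigma_\xi}X^\top-2\kappa X_\nu+X^\top\cdot\nabla\ln P .$$

Using the Gauss equation and (8), we get $\dot I=2I-J$ and

$$\dot J=3I-2J+\int_{\Sigma_\xi}\Big[K-3(H-P)^2-\tfrac12|\mathring{\mathrm{II}}|^2-|\nabla^\top\ln P+X^\top|^2\Big].\tag{10}$$

Since $\int_{\Sigma_\xi}K\le4\pi$, the quantities $\Phi_1=4\pi+J-3I$ and $\Phi_2=J-I-4\pi$ satisfy

$$\dot\Phi_1\le\Phi_1,\qquad \dot\Phi_2\le-\Phi_2,\qquad \frac{d}{d\xi}\big[e^{-\xi}(I-4\pi)\big]=-e^{-\xi}\Phi_2 .\tag{11}$$

These relations persist across critical values, by the cut-off argument of Ref. [13]. The function $I$ is the flux of the locally Lipschitz field $P\nabla\xi$, so it is absolutely continuous. The function $I-J$ is the flux of $Y=\nabla P+PX$. By Bochner's formula, $\operatorname{div}Y$ is the sum of $(|\nabla^2\xi|^2-|\nabla P|^2)/P\ge0$ and a locally bounded function.

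Multiply $Y$ by a nondecreasing cut-off $\eta(P)$ that rises from $0$ to $1$ on $[\epsilon,2\epsilon]$, with $\eta'\le2/\epsilon$. The extra divergence is $\eta'(|\nabla P|^2+PX\cdot\nabla P)$. Its first term is nonnegative, and the integral of the second tends to zero with $\epsilon$. Fatou's lemma, the coarea formula and Sard's theorem now give (11) in integrated form.

The function $u$ and the integrals $I,J$ are unchanged under $(g,X^\flat)\mapsto(e^{2\lambda}g,X^\flat+d\lambda)$. Near infinity $X=\nabla(M/r)+O_1(r^{-3})$. Taking $\lambda=-M/r$, we may assume there that $g=\delta+O_2(r^{-2})$ and $X=O_1(r^{-3})$.

The barriers $r^{-1}\pm r^{-3/2}$ show that $u$ is comparable to $1/r$, so its flat Laplacian is $O(r^{-5})$. After a translation removing the dipole, $u=u_\infty/r+O_2(r^{-5/2})$ with $u_\infty>0$. Hence $I-4\pi$ and $J-8\pi$ are $O(e^{-3\xi/2})$.

Integrating (11) from infinity gives $\Phi_1\ge0$, $\Phi_2\ge0$ and $I\ge4\pi$, and hence $J\ge8\pi$. At $\xi=0$,

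$$\Phi_2=\mathcal W-\|e\|^2,\qquad \Phi_1=-\mathcal W-4\int He-3\|e\|^2,\qquad \frac J2=4\pi+\mathcal W+\int He .$$

This proves (9). ∎

For the two signs, define on $\Sigma$

$$x_\pm=\frac{N}{1\pm\psi_0},\qquad a_\pm=F\pm\sigma,\qquad \rho_\pm=\frac{1-x_\pm}{1+x_\pm},\qquad W_\pm=1-x_\pm^2,$$

$$G_\pm=2x_\pm^2F-\kappa W_\pm\mp2x_\pm\sigma,\qquad \Theta_\pm=\frac{2a_\pm}{(1+x_\pm)^2}.$$

Then $H_\pm=\kappa+F-\rho_\pm a_\pm$. Since $K_0=(\kappa+F)^2-a_+a_-$, we find $H_\pm^2-K_0=G_\pm\Theta_\pm$. With (6) this gives

$$\mathcal W_\pm+\Gamma=\int G_\pm\Theta_\pm .\tag{12}$$

By (2), the field $Y_+=2(1+\psi)\nabla N-[(1+\psi)^2+N^2]E$ is divergence free. So is $[(1+\psi)^2-N^2]\nabla u+uY_+$, which has no flux at infinity. On $\Sigma$ we have $Y_+\cdot\nu=(1+\psi_0)^2(G_++W_+H_+)$. The same holds with $\psi$ replaced by $-\psi$, and therefore

$$\int G_\pm=\int W_\pm e_\pm .\tag{13}$$

## IV. UNIQUENESS OF THE STATIC ELECTRIC-MAGNETIC SPACETIME

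### A. Surfaces of constant lapse

**Proposition 1.** *If $N$ is constant on $\Sigma$, the spacetime is a region $r\ge r_0$ of (1).*

Once the boundary data are shown to be constant, this also follows from Ref. [7]. We give a direct proof, using only the sign $+$.

*Proof.* Suppose first that $\psi_0>0$. For any constant $\alpha$, the function $v=N^2-\psi^2+2\alpha\psi-1$ solves $\operatorname{div}(\nabla v/N)=0$ and decays at infinity. Choose $\alpha$ so that $v|_\Sigma=0$. Then $v\equiv0$, which is Israel's relation [18], and $\alpha^2=M^2/(Q_F^2+Q_B^2)$. It follows that

$$NF=(\psi_0-\alpha)\sigma,\qquad N^2(F^2-\sigma^2)=(\alpha^2-1)\sigma^2.\tag{14}$$

Hopf's lemma gives $\sigma<0$. By (S), $F$ has a strict sign and $\sigma/F$ is constant.

If $\psi_0=0$, then $\psi\equiv0$ and $F$ has a strict sign unless $N\equiv1$. In that case (3) gives $H_+=0$, contradicting (9).

Thus (3) becomes $\kappa y=\beta'F$ with $\beta'$ constant, and (4) gives $(\beta'+y)\,dF=0$. By Lemma 1, $\rho_+$, $W_+$ and $a_+$ all vanish or have the sign of $F$. If $\beta'=-y$, then $H_+=-\rho_+a_+\le0$, again contradicting (9). So $F$, $\kappa$, $\sigma$ and $K$ are constant, and $\Sigma$ is round.

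Now $H_+$ is a positive constant, so (9) gives $\int e_+\le0$. By (12) and (13),

$$\mathcal W_+=\Theta_+W_+\int e_+\le0 .$$

Hence $\mathcal W_+=0$ and $\Phi_2\equiv0$. By (10), every regular level set is umbilic, with $H=P$ and $\nabla^\top\ln P=-X^\top$.

The functions $N$ and $\ln(1+N+\psi)$ depend only on $\psi$, or only on $N$ in vacuum, and $X$ is the gradient of such a function. The equation for $u$ then reduces to an ordinary differential equation, so $u$ is such a function too. Thus $X^\top=0$, and $P$ and $\kappa$ are constant on level sets.

Moreover $\dot P=-P-X_\nu$, with $|X_\nu|\le\mathrm{const}\cdot P$ on bounded intervals of $\xi$. So $P$ never vanishes, and $g$ is a warped product over the round sphere. Birkhoff's theorem for the Einstein-Maxwell equations completes the proof. ∎

### B. Constancy of the lapse

**Proposition 2.** *If $\beta=0$, then $N$ is constant on $\Sigma$.*

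We must show that $\Gamma=0$. The idea is to subtract suitable multiples of (13) from (12), and to bound what remains by a fraction of $\Gamma$. Decimal constants below are rounded bounds on explicit expressions.

**Step 1. Normalization.** We have $F=\kappa y$, with $\kappa$ given by (7). If $\kappa\le0$, then

$$H_+=\kappa-\sigma+\frac{2Na_+}{1+N+\psi_0}\le\kappa+|F|\le0,$$

contradicting (9). So we may rescale $g$ to make $\kappa=(1+y)^{-3/2}$. By Lemma 1 both signs are available in Sec. III C. Define

$$n=\frac{N}{\sqrt{1-\psi_0^2}},\quad k=\sqrt{\frac{1+\psi_0}{1-\psi_0}},\quad k_\pm=k^{\pm1}=C\pm h,\quad w=\sqrt{1+2y},\quad s=1-y=\varepsilon n^2,$$

where $\varepsilon>0$ is constant. Then

$$x_\pm=n/k_\pm,\qquad n\le1/k,\qquad -\kappa y\le\sigma\le0,\qquad 0\le a_\pm\le2\kappa y .$$

A prime denotes $d/d\varphi$, so $s'=2s$. A star denotes the value at the maximum of $n$ on $\Sigma$. For $0\le y\le1$,

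$$1\le\kappa w^2\le1.089,\qquad \frac38\le\kappa^2w^2\le1,\qquad 0\le(\ln\kappa w)'=\frac{s(1+4y)}{(1+y)(1+2y)}\le\min(1,\,1.1s).\tag{15}$$

Since $\sigma\ge-\kappa y$, we have $G_+\le\kappa(1+x_+)(x_+w^2-1)$. If $nw^2\le k$ everywhere, (12) gives $\Gamma=0$ at once. Otherwise $k<nw^2\le\min(3/k,\sqrt{2/\varepsilon})$ at some point. We may therefore assume

$$k^2<3,\qquad s_*<2/k^4,\qquad C<2/\sqrt3,\qquad h<C/2 .\tag{16}$$

**Step 2. Poincaré inequalities.** For $v\in H^1(\Sigma)$, with infima over constants $v_0$,

$$\int|\nabla v|^2\ge\frac38\inf\int(v-v_0)^2,\tag{17}$$

$$\int|\nabla v|^2\ge2k^2\inf\int\kappa n^2(v-v_0)^2 .\tag{18}$$

To prove (17), note that (5) implies $\int(|\nabla f|^2+Kf^2)\ge\int K_0f^2$ for every $f$, and $K_0\ge\kappa^2w^2\ge3/8$. Take $f=|\nabla v|$ with $v$ a first nonconstant eigenfunction. The Bochner formula and Kato's inequality give

$$\int(\Delta v)^2=\int\big(|\nabla^2v|^2+K|\nabla v|^2\big)\ge\frac38\int|\nabla v|^2 .$$

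To prove (18), multiply the metric of $\Sigma$ by $n^2$. By (5) the new curvature is $(K_0+|\nabla\varphi|^2)/n^2\ge\kappa^2w^2/n^2$. By (15) this bound decreases with $n$, so it is at least $\kappa_*k^2$. Lichnerowicz's estimate bounds the first eigenvalue below by $2\kappa_*k^2$. Finally, $\kappa\le\kappa_*$.

**Step 3. The basic inequality.** Let $\mu$ and $c\ge0$ be constants with $\mu c>-1$. For either sign of $\mu$, (9) and (13) give

$$\mu\int G-\mathcal W\le|\mu|\,\|W-cH\|\,\|e\|-(1+\mu c)\|e\|^2\le\frac{\mu^2\|W-cH\|^2}{4(1+\mu c)} .$$

Averaging (12) over the two signs, we obtain

$$\Gamma\le\frac12\sum_\pm\int G_\pm(\Theta_\pm-\mu_\pm)+\frac18\sum_\pm\frac{\mu_\pm^2\|W_\pm-c_\pm H_\pm\|^2}{1+\mu_\pm c_\pm}.\tag{19}$$

Introduce

$$A=1+2Cn+n^2,\quad B=1+\frac{2n}C+n^2,\quad \chi=\frac{1+n/C}{B},\quad b=\frac{\kappa(1+y)}{A},\quad D=\frac{4nCB}{A^2},$$

$$G_0=\kappa(n^2w^2-1),\qquad \tau=n\sigma+\kappa h,\qquad n\hat\sigma=\tau+h\chi G_0 .$$

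We have $(1+n)^2\le A\le CB$. Also $2Cn\le1+n^2$ because $n\le1/k$. Hence $A\le4$ and $D\ge n$.

For constants $\theta_0$ and $b_0$ to be chosen, set

$$\mu_\pm=\frac{k_\pm}{C}(\theta_0\mp2k_\pm hb_0),\qquad \theta=\frac{2\kappa y}{B}+4h^2b_0\chi .$$

Then

$$\frac12\sum_\pm G_\pm(\Theta_\pm-\mu_\pm)=G_0(\theta-\theta_0)+4h(b-b_0)n\hat\sigma-D\hat\sigma^2 .\tag{20}$$

To check this, use

$$k_\pm^2G_\pm=G_0\mp2k_\pm\tau=(k_\pm+n)^2\frac{G_0}{B}\mp2k_\pm n\hat\sigma .$$

The first form gives $\frac12\sum\mu_\pm G_\pm=\theta_0G_0+4hb_0\tau$. The second gives $\frac12\sum G_\pm\Theta_\pm=2\kappa yG_0/B+4hbn\hat\sigma-D\hat\sigma^2$. The term linear in $\hat\sigma$ follows from the fact that, at $\hat\sigma=0$,

$$\frac{2nk_\pm a_\pm}{(k_\pm+n)^2}=\frac{\kappa(nw^2-k_\pm)}{k_\pm+n}-\frac{G_0}B .$$

**Step 4. Choice of the multipliers.** Put $m=1/w\in[1/\sqrt3,1]$ and $d=n-m$, so that $G_0=\kappa w^2(n+m)d$. A tilde means that $n$ is replaced by $m$ while $y$ is held fixed. Quantities with a tilde are thus functions of $y$ alone.

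With $z=w/(1+y)\in[\sqrt3/2,1]$, we have

$$\tilde b=\frac{\kappa w^2}{2+2Cz},\qquad \frac{d\tilde b}{dy}=\frac{\kappa}{4(1+y+Cw)}\Big(1-\frac{2y}{1+Cz}\Big).$$

Hence

$$0.232\le\frac1{2+2C}\le\tilde b\le\min\Big(0.292,\frac{1.174}{2+2C}\Big),\qquad \Big|\frac{d\tilde b}{dy}\Big|\le\frac18 .\tag{21}$$

Let $b_0$ be the mean of $\tilde b$ over $\Sigma$. Let $\theta_0$ be the mean of $\tilde\theta$ with weight $\kappa n^2$. It is attained at some point of $\Sigma$, where $y=y_0$ and $\varphi=\varphi_0$. Put

$$\delta=\min(1,\;y_0+k^2-1)>0 .$$

We claim that

$$-0.184\le\mu_+\le0.304,\qquad 0\le\mu_-\le0.403,\qquad \mu_-^2\le\frac\delta6,\qquad \mu_+^2\le\begin{cases}\delta/9,&\mu_+\ge0,\\ 0.054\,\delta,&\mu_+<0.\end{cases}\tag{22}$$

Evaluate at $y_0$ and write $\vartheta=2\kappa y/\tilde B$. We have $\tilde B\ge7/3$, $\frac12\le\tilde\chi\le\frac23$, $\kappa y\le2^{-3/2}$ and $\kappa^2y\le4/27$. Therefore $\vartheta\le\min(0.3031,\sqrt{y_0}/3)$. The multipliers are

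$$\mu_+=\frac kC\big[\vartheta-2hb_0(k-2h\tilde\chi)\big],\qquad \mu_-=\frac1{kC}\big[\vartheta+2hb_0(k_-+2h\tilde\chi)\big].$$

The two parentheses lie in $[5C/6,C]$ and $[C,7C/6]$ respectively. Using $k/C=1+h/C$, $2hk=k^2-1$ and (21), we get

$$-0.292(k^2-1)\le\mu_+\le\vartheta,\qquad 0\le\mu_-\le\frac{\vartheta+0.682h}{k}\le0.403 .$$

By the Cauchy-Schwarz inequality and $(k^2-1)/4k^4\le1/16$,

$$\mu_-^2\le\Big(\frac19+\frac{0.682^2}{16}\Big)(y_0+k^2-1).$$

It remains to prove $\mu_+\ge-0.184$. If $b_0$ is replaced by $\tilde b(y_0)$, the expression for $\mu_+$ reduces to

$$\kappa w^2\,\frac{w-k}{w+1/k}=-\frac{\kappa w^2(k^2-w^2)}{(k+w)(w+1/k)} .$$

By (16), $w^2\ge\max(1,3-4/k^4)$, so $k^2-w^2\le4/9$. The denominator is at least $4$, so this value is at least $-0.121$. By (21) and (16), the replacement changes $\mu_+$ by at most $(k^2-1)s_*/8\le1/16$. All of (22) now follows.

**Step 5. The main term.** We show that

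$$\int G_0(\tilde\theta-\theta_0)\le(1-\delta)\Gamma .\tag{23}$$

Using $C\tilde B\ge\tilde A\ge(1+m)^2\ge4m$ and $w\le1+y$, we find

$$0<\frac{d\tilde\theta}{dy}=\frac{\kappa(2-y)}{(1+y)\tilde B}+\frac{4m^3\big[\kappa y(m+1/C)+h^2b_0\tilde A/C\big]}{\tilde B^2}\le C^2\Big[\frac{\kappa(2+y)}4+h^2b_0\Big].$$

Hence $0\le-\tilde\theta'\le C^2(1+h^2)=C^4\le k^2$, where the last inequality holds for $1\le k\le\sqrt3$.

Write $G_0=\kappa n^2Z$ with $Z=w^2-n^{-2}$. Then $Z'=2n^{-2}-4+4y\ge2k^2-4+4y$. The function $y$ is positive and concave in $\varphi$, so its average between $\varphi_0$ and $\varphi$ is at least $y_0/2$. Therefore

$$\frac{Z-Z(\varphi_0)}{\varphi-\varphi_0}\ge-2(1-\delta).$$

Since $\tilde\theta-\theta_0$ decreases in $\varphi$ and has zero weighted mean,

$$\int G_0(\tilde\theta-\theta_0)\le-2(1-\delta)\int\kappa n^2(\varphi-\bar\varphi)(\tilde\theta-\theta_0)\le2(1-\delta)k^2\int\kappa n^2(\varphi-\bar\varphi)^2 ,$$

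where $\bar\varphi$ is the weighted mean of $\varphi$. Now (18) gives (23).

**Step 6. The remaining terms of (20).** Direct subtraction gives $G_0(\tilde\theta-\theta)=S_1+S_2$, where

$$S_1=\frac{2\kappa^2yw^2d^2(n+m)(n+m+2/C)}{B\tilde B},\qquad S_2=\frac{4h^2b_0\kappa w^2d^2(n+m)[1+nm+C(n+m)]}{CB\tilde B}.$$

We have $(n+m)(n+m+2/C)=B+\tilde B-2+2nm\ge B$ and $y\tilde B\le y(1+m)^2\le5/2$. Thus

$$S_1\ge\tfrac45(\kappa ywd)^2 .\tag{24}$$

Next put

$$L=\frac{4h^2n^2(b-\tilde b)^2}{D}=\frac{h^2\tilde b^2d^2n(n+m+2C)^2}{CB}.$$

Using $\tilde b\tilde B\le\kappa(1+y)$ and $w^2/(1+y)=2/(1+m^2)$, we get

$$S_2\ge L\cdot\frac{b_0}{\tilde b}\cdot\Big(\frac{n+m+2}{n+m+2C}\Big)^2\cdot\frac{8(1+m)(1+n)(n+m)}{(1+m^2)\,n\,(n+m+2)^2}.$$

The first two factors after $L$ are at least $1/1.174$ and $1/1.255$. The third decreases with $n$. At $n=1$ it is at least $2$, because

$$8(1+m)^2-(1+m^2)(3+m)^2=(1-m)(m^3+7m^2+9m-1)\ge0 .$$

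Hence $S_2\ge\frac43L$. Young's inequality, with $D\ge n\ge n^2$, gives

$$4h(b-b_0)n\hat\sigma\le\Big(\frac34+\frac16\Big)D\hat\sigma^2+\frac43L+24h^2(\tilde b-b_0)^2 .$$

By (17) and (21), the integral of the last term is at most $4h^2s_*^2\Gamma$. By (16), $hs_*\le(k^2-1)/k^5\le0.186$. Since also $hs_*\le(k^2-1)/2$, we have $h^2s_*^2\le0.093\,\delta$. Combining these estimates with (20) and (23),

$$\frac12\sum_\pm\int G_\pm(\Theta_\pm-\mu_\pm)\le(1-0.628\,\delta)\,\Gamma-\int S,\qquad S:=S_1+\frac{D\hat\sigma^2}{12}.\tag{25}$$

**Step 7. The last term of (19).** Put

$$\bar H=\min\big(\kappa wC,\ \kappa(1+y)\big)\ge\sqrt{3/8}.$$

The first entry is the minimum when $w\ge k$. Let $c_\pm$ be the mean of $W_\pm/\bar H$ over $\Sigma$, so that $0\le c_\pm\le1.633$. Write

$$W_\pm-c_\pm H_\pm=U_\pm+c_\pm R_\pm,\qquad U_\pm=W_\pm-c_\pm\bar H,\qquad R_\pm=\bar H-H_\pm .$$

*Estimate of $U_\pm$.* The bounds (15) on $(\ln\kappa w)'$ also hold for $(\ln\bar H)'$. With $v=n^2/n_*^2\ge x_\pm^2$, they give $\bar H_*/\bar H\le e^{0.55(1-v)}$. Consequently

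$$\bar H_*\big|(W_\pm/\bar H)'\big|=\frac{\bar H_*}{\bar H}\big[2x_\pm^2+W_\pm(\ln\bar H)'\big]\le(1+v)e^{0.55(1-v)}\le2.01 .$$

By (17),

$$\|U_\pm\|^2\le10.8\,\Gamma .\tag{26}$$

*Estimate of $R_\pm$.* We claim that

$$|R_\pm|\le2\kappa yw|d|+\tilde\rho_+wn|\hat\sigma|,\qquad\text{where }\tilde\rho_\pm=\frac{k_\pm w-1}{k_\pm w+1}.\tag{27}$$

Put $\zeta=\chi\kappa w^2(n+m)$. Since $\chi(n+m)\le(1+n)^2/B\le C$, we have $0\le\zeta\le2\kappa w$. The definitions give

$$\sigma+\kappa hw=w\big[n\hat\sigma-d(\sigma+h\zeta)\big],\qquad |\rho_\pm-\tilde\rho_\pm|\le(1-\tilde\rho_\pm)w|d| .\tag{28}$$

Suppose $w\ge k$. Then $0\le\tilde\rho_-\le\tilde\rho_+$ and $h\le y/w$, so $-\kappa y\le\sigma+h\zeta\le2\kappa y$. Also $\kappa wC=\kappa(1+y)-\tilde\rho_\pm(\kappa y\mp\kappa hw)$. Therefore

$$R_\pm=(\rho_\pm-\tilde\rho_\pm)a_\pm\pm\tilde\rho_\pm(\sigma+\kappa hw),$$

and (27) follows from (28).

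Suppose $w<k$. Then $d<0$, $hw>y$ and $R_\pm=\rho_\pm a_\pm\ge0$. For the minus sign, $\rho_-\le1-nk\le w|d|$, which suffices. For the plus sign, note that $|d|\zeta=\chi\kappa(1-n^2w^2)\le\kappa$. By (28) and $\sigma\le0$,

$$a_+\le wn\hat\sigma+y|d|\zeta-(hw-y)(\kappa-|d|\zeta)\le wn|\hat\sigma|+2\kappa yw|d| .$$

Insert this in $R_+\le(1-\tilde\rho_+)w|d|\,a_++\tilde\rho_+a_+$, using $a_+\le2\kappa y$ in the first term. This proves (27).

Since $kw\le3$, we have $\tilde\rho_+\le\min(\frac12,\,0.172\,kw)$. With $n\le1/k$ and $D\ge n$, this gives $(\tilde\rho_+wn)^2\le0.45D$. By (24), (27) and the Cauchy-Schwarz inequality,

$$R_\pm^2\le(5+12\cdot0.45)\,S=10.4\,S .\tag{29}$$

*Conclusion.* By (22), $-0.301\le\mu_+c_+\le\frac12$ and $0\le\mu_-c_-\le\frac23$. For $0<\gamma<1+\mu c$,

$$\frac{\mu^2(U+cR)^2}{1+\mu c}\le\frac{\mu^2U^2}{\gamma}+\frac{(\mu c)^2R^2}{1+\mu c-\gamma}.$$

Take $\gamma=2/3$ if $\mu\ge0$, and $\gamma=1/3$ if $\mu<0$. By (22), the right side is at most $\frac\delta6U_+^2+\frac3{10}R_+^2$ for the plus sign, and at most $\frac\delta4U_-^2+\frac49R_-^2$ for the minus sign. By (26) and (29), the last term of (19) is therefore at most

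$$0.563\,\delta\,\Gamma+0.97\int S .$$

Together with (25), inequality (19) becomes

$$\Gamma\le(1-0.065\,\delta)\,\Gamma-0.03\int S .$$

Since $\delta>0$ and $S\ge0$, we conclude that $\Gamma=0$. This proves Proposition 2. ∎

### C. Main result

Propositions 1 and 2 give the following.

**Theorem.** *Let $(M^3,g,N,\psi_F,\psi_B)$ be a static, asymptotically flat Einstein-Maxwell system as in Sec. II A. Suppose that its inner boundary is a non-extremal massive particle surface for a particle of mass $m_p>0$, charge $q$ and arbitrary energy, and that (N) and (S) hold. Assume one of the following:*

*(a) $q\psi_F\equiv0$, that is, the particle is neutral or the field is purely magnetic;*

*(b) $N$ is constant on $\Sigma$.*

*Then $N$ is constant on $\Sigma$, the surface $\Sigma$ is a round sphere, and the spacetime is isometric to a region $r\ge r_0$ of the Reissner-Nordström solution (1).*

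For a charged particle in a purely magnetic field, (N) is automatic by Sec. III A. In case (b), equation (14) shows that (S) is equivalent to $Q_F^2+Q_B^2\le M^2$. Case (b) therefore recovers the theorem of Ref. [11] without the foliation hypothesis, and includes extremal charge.

**Corollary.** *A static vacuum spacetime as in Sec. II A that is bounded by a non-extremal massive particle surface is a region $r\ge r_0$ of the Schwarzschild spacetime, with $r_0>3M>0$ and*

$$\frac{\mathcal E^2}{m_p^2}=\frac{(1-2M/r_0)^2}{1-3M/r_0}.$$

*Proof.* Assumptions (N), (S) and (a) hold trivially. Step 1 gives $F>0$, so $M>0$. The formula is (3) evaluated in the Schwarzschild metric, and its positivity gives $r_0>3M$. ∎

## V. CONCLUSIONS

For particles that feel no electric force, constancy of the lapse on a massive particle surface follows from the field equations, under (N) and (S). This holds for bound and unbound energies alike. It strengthens the uniqueness theorems of Refs. [10,11], and it shows that the Newtonian monopole-dipole surfaces have no counterpart among static, asymptotically flat vacuum spacetimes.

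The proof does not cover disconnected boundaries or fields violating (S). It also leaves open the case of non-constant lapse for a particle that does feel the electric field, where the relation (7) is no longer available.
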